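\documentclass[10pt,a4paper]{article}

\usepackage{times}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsfonts,theorem}

\allowdisplaybreaks

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{pf}{\noindent\textit{Proof. }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\dv}{\operatorname{div}^g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}
\begin{center}
{\LARGE The Full Holst Action from Heat Asymptotics}\medskip

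Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We recover the Holst action of an arbitrary orthogonal connection on a closed oriented Riemannian $4$-manifold from heat asymptotics.
Torsion of Cartan type is included, the Barbero-Immirzi parameter is arbitrary, and no spin structure is needed.
With minimal coupling two elliptic operators suffice, while one never does.
A single Dirac operator with linear non-minimal coupling also suffices, and we determine all Clifford modules on which such an operator exists.
\end{abstract}

\section{Introduction}
According to the spectral action principle (\cite{Connes96}, \cite{CC97}) the gravitational action should be read off from the spectrum of a Dirac operator.
Loop Quantum Gravity starts from the Holst action (\cite{HMS80}, \cite{Holst}), a functional of a metric and an orthogonal connection which contains the Barbero-Immirzi parameter $\gamma$.
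The torsion of the connection has a vectorial part $V$, a totally anti-symmetric part $T$ and a part $S$ of Cartan type.
Pf\"affle and Stephan linked the two theories in \cite[Thm.~3.4]{PS11}.
For the Dirac operator $D$ of a connection with torsion $(V,T,0)$ on a spin manifold, they proved that the second heat coefficient of $D^*D$ on left-handed spinors is a multiple of the Holst density with $\gamma=1$ for the connection with torsion $(3V,3T,0)$.\medskip

\noindent
Twisting with a chirally asymmetric bundle extends this to rational values of $1/\gamma$ in $[-1,1]$, still with torsion $(3V,3T,0)$ (\cite{PS13}).
The component $S$ is out of reach of these constructions because $D$ does not depend on it.
It is also absent from the Einstein and torsion functionals of the Hodge-Dirac operator in \cite{BDSZ}, from the torsion residue in \cite{Wang26} and from the induced action in \cite{MMOUY}.
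Heat coefficients with torsion have been studied for a long time (\cite{Goldthorpe}, \cite{Obukhov}), but we know of no earlier result which obtains the full Holst action from them.
This is the purpose of the present article.\medskip

\noindent
In section~\ref{sec2} we express the Holst density by the selfdual part of the connection.
In section~\ref{sec3} we replace left-handed spinors by their $k$-th symmetric power and find a Holst density for every $k$ (Thm.~\ref{main}).
The theorem of Pf\"affle and Stephan is the case $k=1$, and this is the only case in which the Cartan type torsion drops out.
Combining different $k$ and both chiralities we obtain the Holst action of the given connection itself, for every $\gamma$ (Cor.~\ref{three}).
In section~\ref{sec4} we show that no single minimally coupled elliptic operator can do the same.
In section~\ref{sec5} we therefore admit zero order terms which are linear in the torsion.
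We give a necessary and sufficient condition for a Clifford module to carry a Dirac operator whose second heat coefficient is the Holst density (Thm.~\ref{class}).
Such operators exist for every $\gamma$ on every oriented $4$-manifold (Cor.~\ref{full}), and they also produce the boundary terms of the action (Prop.~\ref{bdry}).
The signature is Riemannian throughout.

\section{The Holst action and its selfdual part}\label{sec2}

We use the conventions of \cite{PS11}.
Let $(M,g)$ be an oriented Riemannian $4$-manifold with Levi-Civita connection $\nabla^g$ and scalar curvature $R^g$.
Let $e_1,\ldots,e_4$ be a local oriented orthonormal frame with dual frame $\theta^1,\ldots,\theta^4$, and put $\theta^{ab}=\theta^a\wedge\theta^b$.
By Cartan's classification (see \cite[Chap.~3]{Tricerri}) an orthogonal connection has a unique representation $\nabla_X=\nabla^g_X+A_X$ with
\[
A_XY=g(X,Y)V-g(V,Y)X+T(X,Y,\cdot)^\sharp+S(X,Y,\cdot)^\sharp .
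\]
Here $V$ is a vector field and $T$ is a $3$-form, which we write as $T=\ast\tau^\flat$ with a vector field $\tau$.
The tensor $S$ is anti-symmetric in its last two entries, trace-free, and has vanishing cyclic sum.
We say that $\nabla$ has torsion $(V,T,S)$.
Splitting the last two entries according to $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$ gives $S=S^++S^-$, and both summands are again of Cartan type.
We set $\|S\|^2=\sum_{a,b,c}S_{abc}^2$.\medskip

\noindent
Let $R_{abcd}=g(\Riem(e_a,e_b)e_c,e_d)$ be the curvature of $\nabla$ and $R=\sum_{a,b}R_{abba}$.
For $\gamma\in(\R\setminus\{0\})\cup\{\infty\}$ the {\it Holst density} and the {\it Holst action} are
\[
\rho^\nabla_\gamma=R-\tfrac1{2\gamma}\sum_{a,b,c,d}\epsilon_{abcd}R_{abcd},\qquad
\mathcal I_H=\frac1{16\pi G}\int_M\rho^\nabla_\gamma\,\dvol .
\]
The value $\gamma=\infty$ gives the Einstein-Cartan-Hilbert action.\medskip

\noindent
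We work with a triple of selfdual forms, as in the chiral formulation of gravity (\cite{Plebanski}):
\[
\omega_1=\theta^{12}+\theta^{34},\qquad\omega_2=\theta^{13}+\theta^{42},\qquad\omega_3=\theta^{14}+\theta^{23}.
\]
The indices $p,q,r$ will run from $1$ to $3$.
The endomorphisms $J_p$ with $g(J_pX,Y)=\omega_p(X,Y)$ satisfy $J_p^2=-\id$ and $J_1J_2=-J_2J_1=J_3$, and cyclically.
We write the selfdual parts of $A_X$ and $\Riem(X,Y)$ as
\[
A^+_X=\sum_p g(v_p,X)\,J_p,\qquad \Riem^+(X,Y)=\sum_pF_p(X,Y)\,J_p,
\]
and we abbreviate
\[
u_p=J_pv_p,\qquad F_{pq}=\sum_aF_p(e_a,J_qe_a),\qquad U=V-\tau .
\]

\begin{prop}\label{selfdual}
One has $u_p=\frac12U+s_p$ with $\sum_ps_p=0$ and $\sum_p|s_p|^2=\frac14\|S^+\|^2$. Furthermore,
\begin{equation}\label{rho1}
\rho_1^\nabla=-2\sum_pF_{pp}=R^g+6\dv(U)-6|U|^2+\|S^+\|^2 .
\end{equation}
\end{prop}
\begin{pf}
We insert the components of the torsion into $g(v_p,X)=\frac14\sum_bg(A_Xe_b,J_pe_b)$.
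The vectorial one gives $-\frac12g(J_pV,X)$.
Since $X^\flat\wedge\omega_p=-\ast(J_pX)^\flat$, the $3$-form gives $\frac12\langle T,X^\flat\wedge\omega_p\rangle=\frac12g(J_p\tau,X)$.
Together they contribute $\frac12U$ to $u_p$.
Let $s_p$ be the contribution of $S$.
Then $\sum_ps_p=\sum_aS^+(e_a,e_a,\cdot)^\sharp=0$ and $\|S^+\|^2=4\sum_p|s_p|^2$.\medskip

\noindent
The first equality in (\ref{rho1}) follows from $F_p(e_a,e_b)=\frac14\sum_{c,d}R_{abcd}\,\omega_p(e_c,e_d)$ and
\[
\sum_p\omega_p(e_a,e_b)\,\omega_p(e_c,e_d)=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+\epsilon_{abcd}.
\]
For $\nabla^g$ it reads $R^g=-2\sum_pF^g_{pp}$, by the first Bianchi identity.
At a point where the frame is synchronous we have
\[
F_r(X,Y)=F^g_r(X,Y)+g(\nabla^g_Xv_r,Y)-g(\nabla^g_Yv_r,X)+2\sum_{p,q}\epsilon_{pqr}\,g(v_p,X)\,g(v_q,Y).
\]
For distinct $p,q,r$ one has $\epsilon_{pqr}\,g(J_rv_p,v_q)=g(u_p,u_q)$. Hence
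\[
-2\sum_rF_{rr}=R^g+4\dv\Big(\sum_ru_r\Big)-4\sum_{p\ne q}g(u_p,u_q).
\]
It remains to insert $\sum_ru_r=\frac32U$ and $\sum_{p\neq q}g(u_p,u_q)=\frac32|U|^2-\frac14\|S^+\|^2$.
\end{pf}

\noindent
Reversing the orientation replaces $\gamma,\tau,S^\pm$ by $-\gamma,-\tau,S^\mp$.
So we arrive at the formula of \cite[Section~2]{PS11} in the form
\begin{equation}\label{rhogamma}
\rho_\gamma^\nabla=\tfrac12\big(1+\tfrac1\gamma\big)\rho^\nabla_1+\tfrac12\big(1-\tfrac1\gamma\big)\rho^\nabla_{-1}
=R^g+6\dv\big(V-\tfrac1\gamma\tau\big)+Q_\gamma(A),
\end{equation}
where
\begin{equation}\label{Q}
\begin{gathered}
Q_\gamma(A)=-6\big|V-\tfrac1\gamma\tau\big|^2+c_0|\tau|^2+c_+\|S^+\|^2+c_-\|S^-\|^2,\\
c_0=6\big(\tfrac1{\gamma^2}-1\big),\qquad c_\pm=\tfrac12\big(1\pm\tfrac1\gamma\big).
\end{gathered}
\end{equation}

\section{Symmetric spinors and the spectral action principle}\label{sec3}

Let $M$ be closed, and let $H$ be a selfadjoint differential operator of second order with positive definite principal symbol.
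The fibre trace of its heat kernel has an expansion
\[
\tr e^{-tH}(x,x)\sim\tfrac1{(4\pi t)^2}\big(\beta_0(H)+t\,\beta_2(H)+t^2\beta_4(H)+\ldots\big)(x)\quad\mbox{ for }t\to0
\]
with locally computable coefficients (\cite[Lemma~1.8.2]{Gilkey}).
The coefficient $\beta_2$ is additive under direct sums, and $\beta_2(cH)=c^{-1}\beta_2(H)$ for constants $c>0$.
If $H=\widetilde\nabla^*\widetilde\nabla+\mathcal E$ for a unitary connection $\widetilde\nabla$ and an endomorphism field $\mathcal E$, then $\beta_0(H)$ is the rank of the bundle and (\cite[Thm.~4.1.6]{Gilkey})
\begin{equation}\label{gilkey}
\beta_2(H)=\tr\big(\tfrac16R^g\id-\mathcal E\big).
\end{equation}

\noindent
Our Clifford relation is $XY+YX=-2g(X,Y)$.
The spinor module is $\Sigma=\Sigma_L\oplus\Sigma_R$, where $\gamma_5=e_1e_2e_3e_4$ acts as $-1$ on $\Sigma_L$.
We denote the irreducible $\Spin(4)$-module $\operatorname{Sym}^k\Sigma_L\otimes\operatorname{Sym}^l\Sigma_R$ by $[k,l]$, and we use the same symbol for a module and its associated bundle.
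For example $\Lambda^1\otimes\C=[1,1]$ and $\Lambda^2_+\otimes\C=[2,0]$.
Each of these bundles inherits a connection from $\nabla$.\medskip

\noindent
For $k\ge1$ we regard $[k,0]$ as a subbundle of $\Sigma_L\otimes[k-1,0]$ and let vectors act on the first factor.
We define
\[
D_k:C^\infty([k,0])\to C^\infty([k-1,1]),\qquad D_k\psi=\sum_ae_a\cdot\nabla_{e_a}\psi,\qquad H_k=D_k^*D_k .
\]
Equivalently, $H_k=P_kD^*DP_k$, where $D$ is the Dirac operator induced by $\nabla$ on $\Sigma^{\otimes k}$ and $P_k$ projects onto the symmetric left-handed spinors.
For $\nabla=\nabla^g$ the equation $D_k\psi=0$ is the massless field equation of spin $k/2$ (\cite{Penrose}).
A spin structure is needed for odd $k$ only.\medskip

\noindent
Let $L_p$ denote the action of $J_p\in\mathfrak{so}(4)$ on $[k,0]$.
These endomorphisms are skew-adjoint with Casimir operator $\sum_pL_p^2=-k(k+2)$, and
\begin{equation}\label{casimir}
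[L_p,L_q]=2\sum_r\epsilon_{pqr}L_r,\qquad\tr(L_pL_q)=-\tfrac13k(k+1)(k+2)\,\delta_{pq}.
\end{equation}
Our starting point is a Lichnerowicz formula.

\begin{thm}\label{lich}
For any orthogonal connection and any $k\ge1$ one has
\[
H_k=\widetilde\nabla^*\widetilde\nabla+\tfrac1{4k}\sum_{p,q}F_{pq}\,(L_pL_q+L_qL_p)+\sum_aw(e_a)^2,
\]
where $\widetilde\nabla_X=\nabla_X+w(X)$ and $w(X)=-\frac1k\sum_rg\big(J_r(U-s_r),X\big)L_r$.
\end{thm}
\begin{pf}
On $\Sigma_L$ the elements $J_1,J_2,J_3$ act by $j_1=e_1e_2=e_3e_4$, $j_2=e_1e_3=e_4e_2$ and $j_3=e_1e_4=e_2e_3$.
Thus $-e_ae_b=\delta_{ab}-\sum_p\omega_p(e_a,e_b)j_p$ on $\Sigma_L$.
Between symmetric tensors, the action of $j_p$ on the first factor has the same matrix elements as $\frac1kL_p$.
With $\nabla_a=\nabla_{e_a}$ we get
\[
\langle D_k\varphi,D_k\psi\rangle=\sum_{a,b}\big\langle\nabla_a\varphi,(\delta_{ab}+B_{ab})\nabla_b\psi\big\rangle,\qquad
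B_{ab}=-\tfrac1k\sum_q\omega_q(e_a,e_b)L_q .
\]
Let $\widehat\nabla$ act by $\nabla^g$ on form indices and by $\nabla$ on $[k,0]$, and let $\Omega_{ab}=\sum_pF_p(e_a,e_b)L_p$ be the curvature of $[k,0]$.
Integration by parts gives
\[
H_k=\nabla^*\nabla-\tfrac12\sum_{a,b}B_{ab}\Omega_{ab}-2\sum_bw_b\nabla_b\qquad\mbox{with}\qquad w_b:=\tfrac12\sum_a(\widehat\nabla_aB)_{ab}.
\]
For $\widetilde\nabla_b=\nabla_b+w_b$ one has
\[
\widetilde\nabla^*\widetilde\nabla=\nabla^*\nabla-\sum_b\big(2w_b\nabla_b+(\widehat\nabla_bw)_b+w_b^2\big).
\]
The Ricci identity yields $\sum_b(\widehat\nabla_bw)_b=\frac14\sum_{a,b}[B_{ab},\Omega_{ab}]$.
The curvature of $\nabla^g$ does not contribute here, since its Ricci tensor is symmetric and $B$ is anti-symmetric.
Therefore
\[
H_k=\widetilde\nabla^*\widetilde\nabla-\tfrac14\sum_{a,b}(B_{ab}\Omega_{ab}+\Omega_{ab}B_{ab})+\sum_bw_b^2,
\]
and the middle term is the one in the statement.\medskip

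\noindent
Finally we compute $w_b$.
The tensor $B$ is $\Spin(4)$-invariant and hence parallel for $\nabla^g$.
So $(\widehat\nabla_XB)_{ab}=\sum_pg(v_p,X)[L_p,B_{ab}]$, and (\ref{casimir}) gives
\[
w_b=-\tfrac1k\sum_{p,q,r}\epsilon_{pqr}\,g(J_qv_p,e_b)\,L_r .
\]
By Prop.~\ref{selfdual} we have $J_2v_1-J_1v_2=J_3(u_1+u_2)=J_3(U-s_3)$, and cyclically.
Thus $w_b=w(e_b)$.
\end{pf}

\begin{thm}\label{main}
Let $k\ge1$, and let $M$ be a closed oriented Riemannian $4$-manifold, with a spin structure if $k$ is odd.
Let $\nabla$ be an orthogonal connection with arbitrary torsion $(V,T,S)$.
Then, at every point,
\[
\beta_2(H_k)=-\tfrac{k(k+1)}{12}\,\rho_1^{\overline\nabla},
\]
where $\overline\nabla$ is the orthogonal connection with torsion $(\lambda_kV,\lambda_kT,\mu_kS)$ and
\[
\lambda_k=\frac{k+2}k,\qquad\mu_k=\frac{\sqrt{(k-1)(k+2)}}k .
\]
\end{thm}
\begin{pf}
We insert Thm.~\ref{lich} into (\ref{gilkey}) and take traces with (\ref{casimir}).
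By Prop.~\ref{selfdual} we have $\sum_pF_{pp}=-\frac12\rho_1^\nabla$ and $\sum_r|U-s_r|^2=\frac14N$, where $N=12|U|^2+\|S^+\|^2$.
This gives
\begin{equation}\label{betak}
\beta_2(H_k)=\tfrac{k+1}6R^g-\tfrac{(k+1)(k+2)}{12}\big(\rho_1^\nabla-\tfrac1kN\big).
\end{equation}
With (\ref{rho1}) we obtain
\begin{align*}
\beta_2(H_k)&=-\tfrac{k+1}{12}\Big(kR^g+(k+2)\Big(6\dv(U)-6\big(1+\tfrac2k\big)|U|^2+\big(1-\tfrac1k\big)\|S^+\|^2\Big)\Big)\\
&=-\tfrac{k(k+1)}{12}\Big(R^g+6\dv(\lambda_kU)-6|\lambda_kU|^2+\|\mu_kS^+\|^2\Big).
\end{align*}
The last bracket is (\ref{rho1}) for $\overline\nabla$.
\end{pf}

\noindent
For $k=1$ we have $(\lambda_1,\mu_1)=(3,0)$, which is \cite[Thm.~3.4]{PS11}.
For each $k\ge2$ the map $\nabla\mapsto\overline\nabla$ is a bijection of the space of orthogonal connections, so every connection occurs on the right hand side.\medskip

\noindent
The case $k=2$ has a simple description by differential forms.
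Let $d^\nabla=\sum_a\theta^a\wedge\nabla_a$.
On selfdual $2$-forms both $D_2$ and $d^\nabla$ are given by $\nabla$ followed by an equivariant map $[1,1]\otimes[2,0]\to[1,1]$, and such a map is unique up to a factor.
As $|\xi\wedge\eta|^2=\frac12|\xi|^2|\eta|^2$ for selfdual $\eta$, we get $H_2=2(d^\nabla|_{\Lambda^2_+})^*d^\nabla|_{\Lambda^2_+}$.
We write $H_k^+=H_k$, and $H_k^-$ for the operator belonging to the opposite orientation.

\begin{cor}\label{forms}
Let $M$ be closed and oriented, and let $\overline\nabla$ have torsion $(2V,2T,S)$.
Then $\beta_2(H_2^\pm)=-\frac12\rho_{\pm1}^{\overline\nabla}$.
For $1<|\gamma|\le\infty$ the operator $H=(1+\frac1\gamma\ast)^{-1}(H_2^+\oplus H_2^-)$ on $2$-forms satisfies $\beta_2(H)=-\rho_\gamma^{\overline\nabla}$.
\end{cor}
\begin{pf}
We have $(\lambda_2,\mu_2)=(2,1)$ and $\beta_2(H)=\sum_\pm(1\pm\frac1\gamma)\beta_2(H_2^\pm)$. Now apply (\ref{rhogamma}).
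\end{pf}

\noindent
Both the rescaling of the torsion and the restriction on $\gamma$ disappear when different spins are combined.
(For torsion-free connections, cancellations between the heat coefficients of different spins are familiar from \cite{ChristensenDuff}.)
Let $H_0=d^*d$ be the Laplacian on functions.

\begin{cor}\label{three}
For any orthogonal connection $\nabla$ on a closed oriented Riemannian $4$-manifold one has
\begin{equation}\label{024}
\rho^\nabla_{\pm1}=\beta_2(H_0)+\beta_2(H_2^\pm)-\tfrac45\,\beta_2(H_4^\pm).
\end{equation}
If $M$ is spin, one also has
\begin{equation}\label{012}
\tfrac12\,\rho^\nabla_{\pm1}=\beta_2(H_0)+\beta_2(H_1^\pm)-\beta_2(H_2^\pm).
\end{equation}
In that case put $\vartheta^\pm(t)=\Tr e^{-tH_0}+\Tr e^{-tH_1^\pm}-\Tr e^{-tH_2^\pm}$.
Then the Holst action of $\nabla$ is, for every $\gamma$,
\[
\mathcal I_H=\frac\pi G\,\lim_{t\to0}\;t\Big(\big(1+\tfrac1\gamma\big)\vartheta^+(t)+\big(1-\tfrac1\gamma\big)\vartheta^-(t)\Big).
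\]
\end{cor}
\begin{pf}
By (\ref{gilkey}) and (\ref{betak}) the coefficients $\beta_2(H_k)$ for $k=0,1,2,4$ are
\[
\tfrac16R^g,\qquad\tfrac13R^g-\tfrac12\rho_1^\nabla+\tfrac12N,\qquad\tfrac12R^g-\rho_1^\nabla+\tfrac12N,\qquad\tfrac56R^g-\tfrac52\rho_1^\nabla+\tfrac58N .
\]
This proves (\ref{024}) and (\ref{012}), the lower signs following by a change of orientation.
The ranks in $\vartheta^\pm$ cancel, as $1+2-3=0$.
Hence $\vartheta^\pm(t)=\frac1{32\pi^2t}\int_M\rho^\nabla_{\pm1}\dvol+O(1)$, and (\ref{rhogamma}) gives the last claim.
\end{pf}

\noindent
So the spectra of the scalar, Weyl and Maxwell operators together determine the Holst action, although the spectrum of the Dirac operator alone does not (\cite[Cor.~3.1]{PS11}).

\section{Minimal coupling and flat connections}\label{sec4}

One would like to have a single operator in Cor.~\ref{three}, with neither a minus sign nor a rescaled torsion.
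We show that this is impossible under minimal coupling.\medskip

\noindent
Let $E\ne0$ and $E'$ be finite-dimensional unitary $\Spin(4)$-modules.
Let $\sigma:\R^4\to\Hom(E,E')$ be linear and equivariant, and assume that $\ell(\xi)=\sigma(\xi)^*\sigma(\xi)$ is invertible for $\xi\ne0$.
We call
\[
H_\sigma=D_\sigma^*D_\sigma,\qquad D_\sigma=\sum_a\sigma(e_a)\nabla_{e_a},
\]
a {\it minimally coupled} operator.
This class contains all $H_k^\pm$ and is closed under direct sums and positive multiples.
We do not assume that $\ell(\xi)$ is scalar, so (\ref{gilkey}) is not available.\medskip

\noindent
Instead we use the Wodzicki residue $\res(P)=(2\pi)^{-4}\int_M\int_{|\xi|=1}\tr p_{-4}(x,\xi)\,d\xi\,dx$ of a classical pseudodifferential operator with symbol $\sum_jp_j$.
It is a trace, it vanishes on smoothing operators, and $\res(H^{-1})$ is twice the residue of the zeta function of $H$ at $1$ (\cite{Wodzicki}, see also \cite{KalauWalze}).
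Here and below inverses of operators are parametrices.
In our notation this means
\begin{equation}\label{wres}
\int_M\beta_2(H)\,\dvol=8\pi^2\res(H^{-1}).
\end{equation}
For linear maps we write $|X|^2=\tr(X^*X)$.

\begin{thm}\label{nogo}
Let $g_0$ be the Euclidean metric on $M=\R^4/\mathbb Z^4$, and let $g=fg_0$ with a smooth function $f>0$.
Let $\nabla$ be the flat orthogonal connection for which the frame $f^{-1/2}\partial_a$ is parallel.
Then every minimally coupled operator satisfies
\[
\int_M\beta_2(H_\sigma)\,\dvol=\frac1{2\pi^2}\int_M\int_{|\xi|=1}\frac1f\,\big|\ell(\xi)^{-1}\sigma(\xi)^*\sigma(df)\,\ell(\xi)^{-1/2}\big|^2\,d\xi\,dx,
\]
where $\sigma(df)=\sum_a(\partial_af)\,\sigma(e_a)$.
This number is strictly positive unless $f$ is constant.
\end{thm}
\begin{pf}
As $\beta_2$ is local, we may use the trivial spin structure and trivialise all bundles by the parallel frame.
Let $\partial_\sigma=\sum_a\sigma(e_a)\partial_a$, and take adjoints with respect to $dx$.
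Since $D_\sigma=f^{-1/2}\partial_\sigma$ and $\dvol=f^2dx$, we have $H_\sigma=f^{-2}P$ with $P=\partial_\sigma^*f\partial_\sigma$.
Thus $\res(H_\sigma^{-1})=\res(fP^{-1}f)$.\medskip

\noindent
Put $P_0=\partial_\sigma^*\partial_\sigma$ and $C=\partial_\sigma^*\circ\sigma(df)$.
Then $P_0f=P+C$ and $fP_0=P+C^*$.
Modulo smoothing operators it follows that
\begin{align*}
fP^{-1}f&=P_0^{-1}(P+C)P^{-1}(P+C^*)P_0^{-1}\\
&=P_0^{-1}(P_0f+fP_0-P)P_0^{-1}+P_0^{-1}CP^{-1}C^*P_0^{-1}.
\end{align*}
By the trace property the first summand has the residue $2\res(fP_0^{-1})-\res(f\partial_\sigma P_0^{-2}\partial_\sigma^*)$.
Both terms vanish, because the full symbols are $f(x)$ times a function of $\xi$ which is homogeneous of degree $-2$.
The second summand has order $-4$.
Its principal symbol is $f^{-1}XX^*$ with $X=\ell(\xi)^{-1}\sigma(\xi)^*\sigma(df)\ell(\xi)^{-1/2}$.
Now (\ref{wres}) gives the formula.
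Where $df\neq0$, the choice $\xi=df/|df|$ gives $X=|df|\,\ell(\xi)^{-1/2}\ne0$, which proves positivity.
\end{pf}

\begin{cor}\label{two}
Fix $\gamma$ and a closed oriented $4$-manifold $M$.
There are two minimally coupled operators with $\beta_2(H_\sigma)-\beta_2(H_{\sigma'})=\rho_\gamma^\nabla$ for all $g$ and $\nabla$.
There is no minimally coupled operator on $M$ such that $\int_M\beta_2(H_\sigma)\dvol$ is a fixed multiple of $\mathcal I_H$ for all $g$ and $\nabla$.
\end{cor}
\begin{pf}
For the first claim we insert (\ref{024}) into (\ref{rhogamma}), absorb the absolute values of the non-zero coefficients by $\beta_2(cH)=c^{-1}\beta_2(H)$, and collect the terms of each sign in a direct sum.\medskip

\noindent
For the second claim we start with a metric which is Euclidean on a small ball, and with its Levi-Civita connection.
Inside the ball we modify both as in Thm.~\ref{nogo}, with $f-1$ compactly supported and not identically zero.
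The connection stays flat on the ball, so $\mathcal I_H$ does not change.
By locality $\int_M\beta_2(H_\sigma)\dvol$ changes by the same amount as on the torus, and this amount is positive.
\end{pf}

\section{Dirac operators and the Barbero-Immirzi parameter}\label{sec5}

We now consider all natural graded Dirac operators which depend affinely on the connection.
A $\Spin(4)$-equivariant graded Clifford module has the form $\Sigma\otimes W$ with a unitary $\Spin(4)$-module $W=W_1\oplus W_2$.
The grading is $\Gamma=-\gamma_5\otimes(\id_{W_1}\oplus-\id_{W_2})$, and its $+1$-eigenspace is
\[
E=(\Sigma_L\otimes W_1)\oplus(\Sigma_R\otimes W_2).
\]
We set $m_j=\dim W_j$ and assume $0<m=m_1+m_2<\infty$.
A {\it coupling} is an equivariant real linear map $A\mapsto\Phi=\Phi(A)$ from $\Lambda^1\otimes\Lambda^2$ to the selfadjoint endomorphisms of $\Sigma\otimes W$ which anticommute with $\Gamma$.
It defines the selfadjoint operator
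\[
\DD=D^g_W+\Phi(A),
\]
where $D^g_W$ is the twisted Dirac operator of $\nabla^g$.
The square $\DD^2$ preserves the sections of $E$.
The setting of \cite{PS11} is $W_1=\C$, $W_2=0$ and $\DD=D_1+D_1^*$.\medskip

\noindent
We decompose $\Phi=\Phi_0+\ldots+\Phi_4$ according to $\End(\Sigma\otimes W)=\bigoplus_j\Lambda^j\otimes\End(W)$.
The summands are selfadjoint, mutually orthogonal, and anticommute with $\Gamma$.
In particular we can write
\[
\Phi_3=\sum_ae_a\Gamma\big(h_a-\tfrac12g(Z,e_a)\big),\qquad\Phi_4=\gamma_5\otimes(\phi+\phi^*),
\]
with a vector $Z$, trace-free selfadjoint endomorphisms $h_a$ of $W$ preserving $W_1$ and $W_2$, and $\phi\in\Hom(W_1,W_2)$.
Note that $\Phi_4$ has the form of the Higgs term in \cite{CC97}.
The next formula rests on the generalised Lichnerowicz formula of \cite{AckermannTolksdorf}; for the ungraded trace compare \cite{BDSZ}.

\begin{prop}\label{diracbeta}
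For any coupling one has
\[
\beta_2(\DD^2|_E)=-\tfrac m6\big(R^g+6\dv(Z)+Q^\Phi(A)\big),\qquad\beta_2(\DD^2)=-\tfrac m3\big(R^g+Q^\Phi(A)\big),
\]
where
\begin{equation}\label{QPhi}
Q^\Phi(A)=-6|Z|^2+\tfrac3m\Big(8|\phi|^2-3|\Phi_0|^2-|\Phi_2|^2-8\sum_a|h_a|^2\Big).
\end{equation}
\end{prop}
\begin{pf}
Let $\{\cdot,\cdot\}$ be the anticommutator and $\widetilde\nabla_X=\nabla^g_X-\frac12\{X,\Phi\}$.
We expand
\[
\DD^2=(D^g_W)^2+\sum_a\big(\{e_a,\Phi\}\nabla^g_a+e_a(\nabla^g_a\Phi)\big)+\Phi^2 .
\]
With the classical Lichnerowicz formula this becomes $\DD^2=\widetilde\nabla^*\widetilde\nabla+\mathcal E$, where
\[
\mathcal E=\tfrac14R^g+\tfrac12\sum_{a,b}e_ae_b\otimes\Omega^W_{ab}+\tfrac12\sum_a[e_a,\nabla^g_a\Phi]+\Phi^2+\tfrac14\sum_a\{e_a,\Phi\}^2
\]
and $\Omega^W$ is the curvature of $\nabla^g$ on $W$.
The second and third terms are trace-free.
From $\sum_ae_a\Phi_je_a=(-1)^j(2j-4)\Phi_j$ we get
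\begin{align*}
\tr\mathcal E&=mR^g-|\Phi|^2+\tfrac12\sum_a\tr(e_a\Phi e_a\Phi)\\
&=mR^g-3|\Phi_0|^2-|\Phi_2|^2-2|\Phi_3|^2+|\Phi_4|^2 .
\end{align*}
Since $|\Phi_3|^2=m|Z|^2+4\sum_a|h_a|^2$ and $|\Phi_4|^2=8|\phi|^2$, this equals $mR^g+\frac m3Q^\Phi(A)$.\medskip

\noindent
If $X$ anticommutes with $\Gamma$, then $\tr(\Gamma XY)=-\tr(\Gamma YX)$.
Therefore $\tr(\Gamma\Phi^2)$ and $\tr(\Gamma\{e_a,\Phi\}^2)$ vanish.
The two curvature terms do not contribute to $\tr(\Gamma\mathcal E)$ either, because $\gamma_5$ and $\gamma_5e_ae_b$ are trace-free on $\Sigma$.
With $\tr(\Gamma e_a\Phi)=\tr(\Gamma e_a\Phi_3)=2m\,g(Z,e_a)$ we find
\[
\tr(\Gamma\mathcal E)=\sum_a\tr(\Gamma e_a\nabla^g_a\Phi)=2m\dv(Z).
\]
Both claims follow from (\ref{gilkey}), as $\frac12(1+\Gamma)$ is the projection onto $E$.
\end{pf}

\noindent
The only positive term in (\ref{QPhi}) is the Higgs term.
This leads to the following classification.

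\begin{thm}\label{class}
For any $\gamma\in(\R\setminus\{0\})\cup\{\infty\}$ and any $W=W_1\oplus W_2$ the following are equivalent.
\begin{itemize}
\item[(a)] There is a coupling such that, pointwise and for all $M$, $g$ and $\nabla$,
\[
\beta_2(\DD^2|_E)=-\tfrac m6\,\rho_\gamma^\nabla .
\]
\item[(b)] There are a coupling, a constant $c$ and a closed spin $4$-manifold $M$ such that $\int_M\beta_2(\DD^2)\dvol=c\int_M\rho^\nabla_\gamma\dvol$ for all $g$ and $\nabla$ on $M$.
\item[(c)] The module $\Hom(W_1,W_2)$ contains $[3,1]$ if $\frac1\gamma>-1$, contains $[1,3]$ if $\frac1\gamma<1$, and contains $[1,1]$ if $|\gamma|<1$.
\end{itemize}
\end{thm}
\begin{pf}
(a)$\Rightarrow$(b) follows from Prop.~\ref{diracbeta} by integration.\medskip

\noindent
(b)$\Rightarrow$(c).
The Levi-Civita connection of a metric with non-zero total scalar curvature shows that $c=-\frac m3$.
By (\ref{rhogamma}) the functions $Q^\Phi(A)$ and $Q_\gamma(A)$ then have the same integral for every tensor field $A$.
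Localising $A$ gives $Q^\Phi=Q_\gamma$, and so $\frac{24}m|\phi(A)|^2\ge Q_\gamma(A)$.
The space $\Lambda^1\otimes\Lambda^2$ contains the three submodules
\[
\{A=S^+\},\qquad\{A=S^-\},\qquad\{S=0,\ V=\tfrac1\gamma\tau\}.
\]
Since $[1,1]\otimes[2,0]=[3,1]\oplus[1,1]$, their complexifications are $[3,1]$, $[1,3]$ and $[1,1]$.
By (\ref{Q}) the form $Q_\gamma$ is positive definite on them if $c_+>0$, $c_->0$ and $c_0>0$, respectively.
These are the three conditions on $\gamma$ in (c).
In each case $\phi$ is non-zero on the submodule, and its complex linear extension is an embedding by Schur's lemma.\medskip

\noindent
(c)$\Rightarrow$(a).
We have to find a coupling with $Z=V-\frac1\gamma\tau$ and $Q^\Phi=Q_\gamma$.
We define $Z$ in this way and put $\Phi_0=\Phi_1=0$.
Write $X_0=\tau$ and $X_\pm=S^\pm$.
For each $j\in\{0,+,-\}$ with $c_j>0$, condition (c) provides an equivariant real linear embedding $\iota_j$ of the space of all $X_j$ into $\Hom(W_1,W_2)$.
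By irreducibility we can scale it to be isometric.
The images are mutually orthogonal, because the three modules are inequivalent.
With
\[
\phi=\sum_{c_j>0}\sqrt{\tfrac{m\,c_j}{24}}\;\iota_j(X_j)
\]
the term $\frac{24}m|\phi|^2$ is the sum of those terms in (\ref{Q}) which have $c_j>0$.\medskip

\noindent
It remains to produce the terms with $c_j<0$.
If $|\gamma|=1$ there are none, and we take $h_a=0$ and $\Phi_2=0$.
If $|\gamma|>1$, only $c_0$ is negative.
Condition (c) implies $m_1m_2\ne0$, and we take $\Phi_2=0$ and
\[
h_a=\sqrt{\tfrac{-c_0}{24\,m_1m_2}}\;g(\tau,e_a)\,\big(m_2\id_{W_1}\oplus-m_1\id_{W_2}\big).
\]
Then $-\frac{24}m\sum_a|h_a|^2=c_0|\tau|^2$.
If $|\gamma|<1$, then $c_0>0$, and $c_j<0$ for exactly one sign $j\in\{+,-\}$.
We take $h_a=0$ and
\[
\Phi_2=\sqrt{\tfrac{-m\,c_j}{12}}\;\sum_a\sum_{b<c}S^j_{abc}\;\mathrm i\,e_be_c\otimes\big(\iota_0(e_a)+\iota_0(e_a)^*\big).
\]
This is selfadjoint and anticommutes with $\Gamma$, and $-\frac3m|\Phi_2|^2=c_j\|S^j\|^2$.
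In all cases $Q^\Phi=Q_\gamma$.
\end{pf}

\begin{cor}\label{full}
Let $W_1=[2,1]$ and $W_2=[1,2]$, so that $E=\Lambda^1\otimes\Lambda^2\otimes\C$.
For every $\gamma$ there is a coupling with the following property.
On every closed oriented Riemannian $4$-manifold, spin or not, and for every orthogonal connection $\nabla$ one has $\beta_2(\DD^2|_E)=-2\rho^\nabla_\gamma$ and
\[
\Tr e^{-t\DD^2}=\frac{3\vol(M)}{\pi^2t^2}-\frac{4G}{\pi t}\,\mathcal I_H+O(1)\quad\mbox{ for }t\to0 .
\]
\end{cor}
\begin{pf}
We have $m=12$ and $\Hom(W_1,W_2)=[3,3]\oplus[3,1]\oplus[1,3]\oplus[1,1]$, so Thm.~\ref{class} applies for all $\gamma$.
The module $\Sigma\otimes W$ descends to $SO(4)$.
Hence $\DD$ is defined without a spin structure, and the local formulas of Prop.~\ref{diracbeta} remain valid.
\end{pf}

\begin{cor}\label{rank}
The smallest rank of $E$ for which the conditions of Theorem~\ref{class} can be met is $12$ if $|\gamma|=1$, is $14$ if $|\gamma|<1$, and is $20$ if $|\gamma|>1$.
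\end{cor}
\begin{pf}
The rank is $2m$, and by symmetry we may assume $\frac1\gamma\ge0$.
Then $\Hom(W_1,W_2)\cong W_1\otimes W_2$ must contain $[3,1]$.
By the Clebsch-Gordan rule $[k,l]\otimes[k',l']$ contains $[3,1]$ if and only if $|l-l'|=1$, $k+k'$ is odd and $|k-k'|\le3\le k+k'$.
The pairs of total dimension at most $9$ are
\[
\{[3,0],[0,1]\},\quad\{[2,0],[1,1]\},\quad\{[1,0],[2,1]\},\quad\{[0,0],[3,1]\},\quad\{[4,0],[1,1]\},
\]
with total dimensions $6,7,8,9,9$.
So the minimum for $\gamma=1$ is $m=6$.
The product of the first pair does not contain $[1,1]$ while that of the second does, so the minimum for $0<\gamma<1$ is $m=7$.
If $|\gamma|>1$ and $m\le9$, then $W$ would contain a pair from this list and a pair from its mirror image.
The union of two such pairs has dimension at least $12$, unless they share $[1,1]$, in which case it has dimension at least $10$.
The value $m=10$ is attained by $W_1=[1,1]$ and $W_2=[2,0]\oplus[0,2]$.
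\end{pf}

\noindent
In particular no coupling of the spin Dirac operator ($m=1$) or of $d+d^*$ ($m=4$) gives the Holst action.
In the last example of the proof $W_1$ and $W_2$ are the $1$-forms and the $2$-forms, and the Higgs field is the Cartan type torsion itself, up to weights:
one can take $\phi(X^\flat)=\sum_\pm\sqrt{5c_\pm/6}\;S^\pm(X,\cdot,\cdot)$.\medskip

\noindent
Finally, let $M$ be compact with smooth boundary and inward unit normal $\nu=\pm e_4$.
We put $K^\nabla=-\sum_{a\le3}g(\nabla_{e_a}\nu,e_a)$, and we write $K^g$ in the case $\nabla=\nabla^g$.
Let $\chi=\gamma_5\nu$ and $\Pi_\pm=\frac12(1\pm\chi)$.
The condition $\Pi_-\psi|_{\partial M}=0$ is a standard selfadjoint elliptic boundary condition for $\DD$.
Chamseddine and Connes found that it yields the Gibbons-Hawking term for the Levi-Civita connection (\cite{CC07}), and totally anti-symmetric torsion was treated in \cite{ILV}.
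Their computation extends to our operators.

\begin{prop}\label{bdry}
For a coupling as in Theorem~\ref{class}(a) and this boundary condition one has
\[
\Tr e^{-t\DD^2}=\frac{m\vol(M)}{4\pi^2t^2}-\frac m{48\pi^2t}\Big(\int_M\rho_\gamma^\nabla\dvol+2\int_{\partial M}K^\nabla\dvol_{\partial M}+\frac6\gamma\int_{\partial M}T\Big)+O(t^{-1/2}).
\]
\end{prop}
\begin{pf}
The domain of $\DD^2$ is given by $\Pi_-\psi=0$ and $\Pi_-\DD\psi=0$ on $\partial M$.
Differentiating the first condition gives $\Pi_-\nabla^g_a\psi=\frac12\gamma_5(\nabla^g_a\nu)\psi$ for $a\le3$.
As $\chi$ anticommutes with $\nu$ and commutes with $e_1,e_2,e_3$, the second condition becomes
\[
0=-\nu\,\Pi_-\DD\psi=\Pi_+\big(\nabla^g_\nu-\tfrac12K^g-\nu\Phi\big)\psi=\Pi_+\widetilde\nabla_\nu\psi+\Xi\psi,
\]
where $\Xi=-\frac12\Pi_+(K^g+[\nu,\Phi])\Pi_+$.
For such mixed conditions on a bundle of rank $4m$ the boundary contributes
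\[
\tfrac14(4\pi t)^{-3/2}\int_{\partial M}\tr\chi\;+\;\tfrac1{16\pi^2t}\int_{\partial M}\big(\tfrac{4m}3K^g+2\tr\Xi\big)\;+\;O(t^{-1/2})
\]
to the heat trace (\cite{BransonGilkey}).
We have $\tr\chi=0$ and $\tr(\Pi_+[\nu,\Phi])=-\tr(\gamma_5\Phi)=0$, so $\tr\Xi=-mK^g$.
By Prop.~\ref{diracbeta} and $Q^\Phi=Q_\gamma$, the coefficient of $t^{-1}$ is
\[
-\tfrac m{48\pi^2}\Big(\int_M\big(R^g+Q_\gamma(A)\big)\dvol+2\int_{\partial M}K^g\dvol_{\partial M}\Big).
\]
Now use (\ref{rhogamma}), Stokes' theorem, $dT=\dv(\tau)\dvol$ and $K^\nabla=K^g+3g(V,\nu)$.
\end{pf}

\noindent
The two constructions of this article have a different status.
The operators $H_k$ contain no adjustable constant, and each of them leads to the Holst density with the critical value $\gamma=1$.
The couplings in Theorem~\ref{class} are chosen in dependence on $\gamma$, so they do not predict its value.
They show rather that the spectral action principle restricts $\gamma$ only after the class of admissible operators has been fixed.
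Formula (\ref{QPhi}) also explains the bound $|\gamma|\ge1$ found in \cite{PS13}.
If the torsion does not enter the Higgs term, then $Q^\Phi$ is negative semi-definite, and the restriction of $Q_\gamma$ to $S=0$ has this property exactly for $|\gamma|\ge1$.

\begin{thebibliography}{99}

\bibitem{AckermannTolksdorf} T.~Ackermann, J.~Tolksdorf: {\it The generalized Lichnerowicz formula and analysis of Dirac operators}, J.~Reine Angew.~Math.~471 (1996), arXiv:hep-th/9503153.

\bibitem{BDSZ} A.~Bochniak, L.~D\c{a}browski, A.~Sitarz, P.~Zalecki: {\it On geometric spectral functionals}, SIGMA (2026), 035, arXiv:2505.16642.

\bibitem{BransonGilkey} T.~Branson, P.~Gilkey: {\it The asymptotics of the Laplacian on a manifold with boundary}, Comm.~Partial Differential Equations 15 (1990).

\bibitem{CC97} A.~Chamseddine, A.~Connes: {\it The spectral action principle}, Comm.~Math.~Phys.~186 (1997).

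\bibitem{CC07} A.~Chamseddine, A.~Connes: {\it Quantum gravity boundary terms from the spectral action of noncommutative space}, Phys.~Rev.~Lett.~99 (2007), 071302.

\bibitem{ChristensenDuff} S.~M.~Christensen, M.~J.~Duff: {\it New gravitational index theorems and super theorems}, Nucl.~Phys.~B 154 (1979).

\bibitem{Connes96} A.~Connes: {\it Gravity coupled with matter and the foundation of non-commutative geometry}, Comm.~Math.~Phys.~182 (1996).

\bibitem{Gilkey} P.~Gilkey: {\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed., CRC Press, 1995.

\bibitem{Goldthorpe} W.~H.~Goldthorpe: {\it Spectral geometry and $SO(4)$ gravity in a Riemann-Cartan spacetime}, Nucl.~Phys.~B 170 (1980).

\bibitem{HMS80} R.~Hojman, C.~Mukku, W.~A.~Sayed: {\it Parity violation in metric-torsion theories of gravitation}, Phys.~Rev.~D 22 (1980).

\bibitem{Holst} S.~Holst: {\it Barbero's Hamiltonian derived from a generalized Hilbert-Palatini action}, Phys.~Rev.~D 53 (1996).

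\bibitem{ILV} B.~Iochum, C.~Levy, D.~Vassilevich: {\it Spectral action for torsion with and without boundaries}, Comm.~Math.~Phys.~310 (2012), arXiv:1008.3630.

\bibitem{KalauWalze} W.~Kalau, M.~Walze: {\it Gravity, non-commutative geometry and the Wodzicki residue}, J.~Geom.~Phys.~16 (1995), arXiv:gr-qc/9312031.

\bibitem{MMOUY} Y.~Maitiniyazi, S.~Matsuzaki, K.~Oda, Y.~Uchida, M.~Yamada: {\it Emergent Einstein-Cartan gravity from a spinor loop}, arXiv:2609.14627.

\bibitem{Obukhov} Yu.~N.~Obukhov: {\it Spectral geometry of the Riemann-Cartan space-time}, Nucl.~Phys.~B 212 (1983).

\bibitem{Penrose} R.~Penrose: {\it Zero rest-mass fields including gravitation: asymptotic behaviour}, Proc.~Roy.~Soc.~London A 284 (1965).

\bibitem{PS11} F.~Pf\"affle, C.~A.~Stephan: {\it The Holst action by the spectral action principle}, Comm.~Math.~Phys.~307 (2011), with erratum, arXiv:1102.0954.

\bibitem{PS13} F.~Pf\"affle, C.~A.~Stephan: {\it Chiral asymmetry and the spectral action}, Comm.~Math.~Phys.~321 (2013), arXiv:1203.5898.

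\bibitem{Plebanski} J.~F.~Pleba\'nski: {\it On the separation of Einsteinian substructures}, J.~Math.~Phys.~18 (1977).

\bibitem{Tricerri} F.~Tricerri, L.~Vanhecke: {\it Homogeneous Structures on Riemannian Manifolds}, Cambridge University Press, 1983.

\bibitem{Wang26} Y.~Wang: {\it Clifford-weighted residues, partial spectral curvature, and torsion}, arXiv:2610.34256.

\bibitem{Wodzicki} M.~Wodzicki: {\it Noncommutative residue I. Fundamentals}, in: Lecture Notes in Math.~1289, Springer, 1987.

\end{thebibliography}

\end{document}
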